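# A Stable Cosmological Tachyon Collider: Local and Scale-Invariant Growth in the Squeezed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transient tachyon during inflation enhances the squeezed bispectrum over the local shape by a factor $(k_S/k_L)^\alpha$. The existing tachyon models have $0<\alpha<1$, and they stop the instability by giving up either scale invariance or locality. We show that both can be kept, and that no unstable mode is needed. An open chain of $\mathcal O(\ln R)$ scalars with a covariant two-derivative action produces the same power law up to any prescribed ratio $k_S/k_L\sim R$. The exponent can take any value $0<\alpha<2$, $\alpha\neq1$. We find the tree-level coefficient in closed form, with errors bounded uniformly in $R$.

We also derive two model-independent limits. A stable theory needs a number of scaling terms that grows at least as $\ln R$, and positivity of the local power spectrum caps the amplitude non-perturbatively. The chain attains the first scaling and comes within an arbitrarily small power of $R$ of the second.

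## 1 Introduction

The squeezed bispectrum records how fields evolve between the horizon exit of a long mode $k_L$ and that of a short mode $k_S$. A field of scaling dimension $\Delta$ contributes $(k_L/k_S)^\Delta$ times the local shape [1, 2], and stability requires $\mathrm{Re}\,\Delta\geq0$. McCulloch, Pajer and Tong [3] observed that a temporarily tachyonic field reverses the sign of this exponent. Their signal grows with the separation of scales. It is therefore a target for the correlation of CMB temperature with $\mu$ distortions [4], which reaches $k_S/k_L\sim10^7$.

The growth must eventually stop, and [3] gives two ways to arrange this. Their Model I has a time-dependent mass, which breaks scale invariance. Their Model II has a mass that depends non-locally on the Laplacian. In both, the bispectrum is computed for $0<\alpha<1$, up to a factor of order one. A completion of Model II and general bounds on the growth are left as open problems.

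In this work we construct models that are local, scale invariant and stable. Fix $0<\alpha<2$ with $\alpha\neq1$, and fix tolerances $\varepsilon,\delta>0$. For every sufficiently large $R$ we give a sigma model with $\mathcal O(\ln R)$ fields whose tree-level exchange bispectrum is

$$
\boxed{\;\langle\zeta(k_S)\zeta(k_S)\zeta(k_L)\rangle'=\frac{(2\pi^2\Delta_\zeta^2)^2f_{\rm NL}^{(\alpha)}}{k_S^3k_L^3}\left(\frac{k_S}{k_L}\right)^{\alpha}(1+\mathcal E),\qquad|\mathcal E|\le\varepsilon\ \text{ for }\ C\le\frac{k_S}{k_L}\le\frac RC\;}
\tag{1.1}
$$

Here $C$ is independent of $R$, and $f_{\rm NL}^{(\alpha)}$ is given in (4.12). The amplitude can reach $|f_{\rm NL}^{(\alpha)}|\Delta_\zeta\propto R^{-\alpha-\delta}$ while the interaction remains a small correction to the kinetic terms. Every eigenmode of the chain decays. The growth arises because these modes are far from orthogonal, so the eigenvalues control the evolution only after about $\ln R$ efolds.

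The closest earlier construction is that of McAneny and Ridgway [5], developed by Green, Han and Wallisch [6]. There a mixing $\dot\sigma_1\sigma_2-\dot\sigma_2\sigma_1$ stabilises negative squared masses, and our quadratic action belongs to the general class written in [5]. The stable signals found in these works, and in the many-field survey [7], grow at most like the local shape. Transient instabilities at strong mixing [8, 9] act around horizon crossing, and their squeezed exponent is set by a positive effective mass. Excited initial states can exceed local growth, but only over a limited range of ratios [10].

Transient growth is a standard property of non-normal matrices [11]. The matrix we use is a Hatano–Nelson chain [12], in the form familiar from the bosonic Kitaev amplifier [13]. We are not aware of an earlier application to inflationary correlators.

Section 2 introduces the chain. Section 3 embeds it in inflation and controls its linear evolution. Section 4 derives (1.1), Section 5 proves the general bounds, and Section 6 concludes. We use the signature $(-,+,+,+)$ and write

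$$
P=\frac{H^2}{2k^3},\qquad z=\frac{k}{aH}=e^{-N}.
$$

## 2 A chain of spectators in de Sitter

Let us begin with a vector of real fields and a constant real matrix $A$,

$$
\mathcal L=\frac{a^3}{2}\left[\,|\dot\sigma-HA\sigma|^2-\frac{|\nabla\sigma|^2}{a^2}\right].
\tag{2.1}
$$

For one field with $A=\alpha$, integration by parts gives the tachyon of [3], with $\tilde m^2=\alpha(\alpha+3)H^2$. We instead take sites $j=-m,\dots,n$ and

$$
(A\sigma)_j=-\gamma\sigma_j+\omega\left(e^{h}\sigma_{j-1}-e^{-h}\sigma_{j+1}\right),\qquad\sigma_{-m-1}=\sigma_{n+1}=0,
\tag{2.2}
$$

with $\omega,h>0$ and $0<\gamma<1/2$. If the chain were closed into a ring, its uniform mode would evolve as $a^\beta$ with $\beta=2\omega\sinh h-\gamma$. For $\beta>0$ this would be a tachyon.

The open chain is stable. Let $e_j$ be the unit vectors, and define $Ue_j=e_{j+1}$ and $Je_j=je_j$. Then

$$
A=e^{hJ}\left[-\gamma+\omega(U-U^T)\right]e^{-hJ}.
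\tag{2.3}
$$

Since $U-U^T$ is antisymmetric, every eigenvalue of $A$ has real part $-\gamma$. The exponents at $k=0$ are the eigenvalues of $A$ and of $-3-A^T$, as (3.4) shows. All scaling dimensions of the chain thus have real part $\gamma$ or $3-\gamma$.

Nevertheless, one combination of the fields grows for a long time. Define

$$
g(t)=2\omega\sinh(h+|t|)-\gamma,\qquad\beta=g(0),\quad\alpha=g(s),\quad\alpha'=g(s'),
$$

with $0\le s<s'$ chosen so that

$$
0<\beta\le\alpha<\alpha'<2-\beta.
\tag{2.4}
$$

For any $\omega$ and $\gamma$, every $0<\alpha<2$ can be obtained in this way. Note that (2.4) implies $\beta<1$. The auxiliary parameter $s'$ is used only in the estimates. Now set

$$
\chi=\ell\cdot\sigma,\qquad\ell_j=e^{sj}\left[1-\left(-e^{-2(h+s)}\right)^{j+m+1}\right],\qquad0<\ell_j<2e^{sj}.
\tag{2.5}
$$

Both geometric sequences in $\ell_j$ solve $\omega(e^h\ell_{j+1}-e^{-h}\ell_{j-1})=(\alpha+\gamma)\ell_j$, and $\ell_{-m-1}=0$. Hence

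$$
\ell^TA=\alpha\,\ell^T-\omega e^h\ell_{n+1}\,e_n^T.
\tag{2.6}
$$

A disturbance that starts near $j=0$ therefore gives $\chi\propto a^\alpha$ until it reaches the last site. When $\alpha=\beta$, the growth is entirely due to amplification. When $\alpha>\beta$, the disturbance also moves towards sites that carry more weight in $\chi$.

We define the length of the window by

$$
\ln R=\frac{n}{2\omega\cosh(h+s')}.
\tag{2.7}
$$

The mean value theorem applied to $g$ then gives

$$
e^{-(s'-s)n}\le R^{-(\alpha'-\alpha)}.
\tag{2.8}
$$

## 3 The chain during inflation

### 3.1 A covariant model

We add an inflaton $\phi$ and one massless field $\theta$,

$$
S=\int d^4x\sqrt{-g}\left[\frac{M_p^2}{2}\mathcal R-\frac12(\partial\phi)^2-V(\phi)-\frac12e^{\lambda\chi}(\partial\theta)^2-\frac12\sum_j(D\sigma_j)^2\right],
\tag{3.1}
$$

where

$$
D_\mu\sigma=\partial_\mu\sigma-A\sigma\,\frac{\partial_\mu\phi}{f}-w\,e_0\,\partial_\mu\theta.
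$$

The field-space metric is positive definite, so there are no ghosts and all modes propagate at the speed of light. The action is invariant under shifts of $\theta$. At $\lambda=0$ it is also invariant under $\sigma\to\sigma+e^{A\phi/f}\xi$ for any constant vector $\xi$.

The background is ordinary slow roll with $\sigma=\theta=0$. As in [3], we take $H$ and $\dot\phi_0$ to be constant. We set $f=\dot\phi_0/H>0$, since another value only rescales $A$.

To convert $\theta$ into curvature we use the mechanism of [14], in which inflation ends on a surface $\phi+\theta\tan\vartheta=\text{const}$. Writing $\varphi$ for the inflaton fluctuation and $\theta_\infty$ for the late-time value of $\theta$,

$$
\zeta=-\frac{\varphi+\theta_\infty\tan\vartheta}{f}.
\tag{3.2}
$$

The action has no term linear in $\theta$ or $\sigma$, so these fields do not mix linearly with $\varphi$ or the metric. In terms of $\Psi=(\theta,\ \sigma-we_0\theta)$, their quadratic Lagrangian is (2.1) with $A$ replaced by

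$$
\mathcal A=\begin{pmatrix}0&0\\wAe_0&A\end{pmatrix}=T^{-1}\begin{pmatrix}0&0\\0&A\end{pmatrix}T,\qquad T=\begin{pmatrix}1&0\\we_0&1\end{pmatrix}.
\tag{3.3}
$$

Writing the canonical momentum as $a^3Hp$, we have

$$
\partial_N\Psi=\mathcal A\Psi+p,\qquad\partial_Np=-(3+\mathcal A^T)p-z^2\Psi,\qquad[\Psi,p^T]'=2iPz^3.
\tag{3.4}
$$

The evolution depends on $k$ only through $z$, so scale invariance is exact.

We cannot solve (3.4) in closed form, so we need estimates that hold for arbitrarily long chains. Assign $\theta$ to the site $j=0$ and introduce the weighted norms $|v|_t=|e^{tJ}v|$ for $|t|\le s'$. From now on, $C$ and all implied constants may depend on $\omega,\gamma,h,s,s'$. They do not depend on $m$, $n$ or $w$, for $|w|\le1$.

### 3.2 The vacuum state

Let $\Sigma$ and $\Omega$ be the symmetric and antisymmetric parts of $1+\mathcal A$. Both are banded, so their operator norms $\|\cdot\|_t$ are at most some constant $c_0$. The variables $b=\Psi/z+ip/z^2$ and $\bar b=\Psi/z-ip/z^2$ obey

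$$
\partial_Nb=(\Omega-iz)b+\Sigma\bar b,\qquad\partial_N\bar b=(\Omega+iz)\bar b+\Sigma b.
$$

The Bunch–Davies modes satisfy $\bar b=Yb$, with $Y\to0$ as $z\to\infty$. Substitution gives a Riccati equation for $Y$, whose integral form is

$$
Y(z)=\int_0^\infty\frac{i\,dy}{z+iy}\,e^{-2y}\Big(\Sigma+[\Omega,Y]-Y\Sigma Y\Big)\Big|_{z+iy}.
\tag{3.5}
$$

For $|z|\geq3c_0$ in the first quadrant, the right-hand side maps the ball $\|Y\|_t\le1/2$ into itself with Lipschitz constant at most $1/2$. Iteration therefore converges to a symmetric solution.

For real $z\geq3c_0$, the commutator $[b,\bar b^T]'=4P$ then fixes

$$
\langle b\,\bar b^T\rangle'=4P\,(1-Y^*Y)^{-1}.
$$

The other two-point functions follow on multiplying by $Y$ and $Y^*$. Evolving from $z=3c_0$ to $z=1$ takes a bounded number of efolds. We obtain three facts.

- **(V1)** The two-point matrix of $(\Psi,p)$ at $z=1$ has norm $\|\cdot\|_t\le CP$.
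- **(V2)** This matrix is a uniform limit of polynomials in $\mathcal A$ and $\mathcal A^T$ whose coefficients are independent of $m$, $n$ and $w$. In particular, it continues analytically to complex $|w|\le1$.
- **(V3)** A positive-frequency solution that is bounded at $z=1$ is $\mathcal O(|z|^C|e^{iz}|)$ for $|z|\geq1$ in the first quadrant. This follows from $\partial_Nb=(\Omega+\Sigma Y-iz)b$.

### 3.3 Super-horizon evolution

Conjugation by $e^{tJ}$ replaces $h$ by $h+t$ in $A$ and by $h-t$ in $A^T$, and it leaves $T$ unchanged. The symmetric parts of the conjugated matrices are $-\gamma+\omega\sinh(h\pm t)(U+U^T)$. Since $\|U+U^T\|\le2$, for $\tau\geq0$ we have

$$
\|e^{\mathcal A\tau}\|_t\le Ce^{g(t)\tau},\qquad\|e^{-\mathcal A^T\tau}\|_t\le Ce^{[g(t)+2\gamma]\tau}.
$$

Start at any $N_0\geq0$ and set $\tau=N-N_0$. Define $u_1=e^{-g\tau}|\Psi|_t$ and $u_2=e^{(2-g)\tau}|p|_t$, with $g=g(t)$. Integrating (3.4) and using $z^2\le e^{-2\tau}$ gives

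$$
u_1(\tau)\le Cu_1(0)+C\int_0^\tau e^{-2\tau'}u_2\,d\tau',\qquad
u_2(\tau)\le Cu_2(0)+C\int_0^\tau e^{-(1-2\gamma)(\tau-\tau')}u_1\,d\tau'.
$$

Because $\gamma<1/2$, the second inequality bounds $u_2(\tau)$ by $Cu_2(0)+C\sup_{\tau'\le\tau}u_1$. Inserting this in the first and applying Grönwall's inequality, we find

$$
e^{-g(t)\tau}|\Psi|_t+e^{[2-g(t)]\tau}|p|_t\le C\big(|\Psi(N_0)|_t+|p(N_0)|_t\big).
\tag{3.6}
$$

Since $g(t)<2$, the limit $\theta_\infty=\theta(N_0)+\int_{N_0}^\infty p_\theta\,dN$ exists. By (3.6) it is a bounded linear functional of the data at $N_0$ in the norm $|\cdot|_{-t}$. Equivalently,

$$
\theta_\infty=v(N_0)\cdot\big(\Psi(N_0),p(N_0)\big),\qquad|v(N_0)|_t\le C.
\tag{3.7}
$$

Both (3.6) and (3.7) also hold for complex $|w|\le1$.

## 4 The stable tachyon collider

### 4.1 Propagators and IR behaviour

The bispectrum is built from the two propagators

$$
G(z)=\frac{\langle\theta(z)\theta_\infty\rangle'}{P},\qquad F(z)=\frac{\langle\chi(z)\theta_\infty\rangle'}{P}.
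$$

Let $(X,\Pi)=\langle(\Psi,p)\,\theta_\infty\rangle'/P$. This is a positive-frequency solution of (3.4). By (V1) and (3.7), it is bounded at $z=1$ in every norm $|\cdot|_t$. Applying (3.6) with $t=\pm s'$ and $t=0$ gives, for $z\le1$,

$$
|X_j|\le Ce^{-s'|j|}z^{-\alpha'},\qquad|\Pi_j|\le Ce^{-s'|j|}z^{2-\alpha'},\qquad|\Pi_\theta|\le Cz^{2-\beta}.
\tag{4.1}
$$

The imaginary parts are commutators with $\theta_\infty$. Using (3.7) at $N_0=N$ and the commutator in (3.4),

$$
|\mathrm{Im}\,X_j|+|\mathrm{Im}\,\Pi_j|\le Ce^{-s'|j|}z^3.
\tag{4.2}
$$

This includes the $\theta$ components, for which $j=0$.

Next, (2.6) and (3.4) imply

$$
(\partial_N-\alpha)F=\ell\cdot(\Pi_\sigma+we_0\Pi_\theta)-\omega e^h\ell_{n+1}X_n.
$$

The first source is $\mathcal O(z^{2-\alpha'})$ because $s<s'$. By (2.8), the second is $\mathcal O(R^{\alpha-\alpha'}z^{-\alpha'})$.

All these quantities are analytic in $w$. The transformation $(\sigma,w)\to(-\sigma,-w)$ shows that $F$ is odd in $w$ and $G$ is even. By Schwarz's lemma, each bound on $F$ therefore gains a factor $|w|$. Integrating the equation for $F$, we arrive at

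$$
F(z)=F_*z^{-\alpha}+\mathcal O\big(wz^{2-\alpha'}\big)+\mathcal O\big(wR^{\alpha-\alpha'}z^{-\alpha'}\big),\qquad\mathrm{Im}\,F=\mathcal O(wz^3),
\tag{4.3}
$$

where

$$
F_*=F(1)+\int_0^\infty dN\,e^{-\alpha N}\,\ell\cdot(\Pi_\sigma+we_0\Pi_\theta).
\tag{4.4}
$$

For the other propagator, (4.1) and (4.2) give

$$
G=\mathcal O(1),\qquad G'=\mathcal O(z^{1-\beta}),\qquad\mathrm{Im}\,G=\mathcal O(z^3),\qquad\mathrm{Im}\,G'=\mathcal O(z^2).
\tag{4.5}
$$

The difference between $G$ and the free propagator $G_0=(1-iz)e^{iz}$ obeys the same bounds with an extra factor $w^2$.

Finally, rotating $z$ at fixed modulus amounts to evolving over a bounded interval of complex $N$. Hence (4.1) and the expansion of $F$ in (4.3) also hold for $|z|\le1$ in the first quadrant.

### 4.2 The mixing coefficient

We first show that $F_*$ is insensitive to the ends of the chain. By (V2) and (3.6), at fixed $N$ the vectors $X$ and $\Pi$ are uniform limits of polynomials in $\mathcal A$ and $\mathcal A^T$ acting on the unit vector along $\theta$. A polynomial of fixed degree does not reach the ends once $m$ and $n$ exceed that degree. Each $X_j$ and $\Pi_j$ therefore converges to its value on the infinite chain.

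The bounds (4.1) allow us to take this limit inside the sum and integral in (4.4). Together with analyticity in $w$, this gives

$$
F_*=w\left[\mathcal M+o(1)+\mathcal O(w^2)\right],
\tag{4.6}
$$

where $o(1)\to0$ as $m,n\to\infty$. Here $\mathcal M$ is the first-order coefficient on the infinite chain, with $\ell_j=e^{sj}$.

On the infinite chain $A$ and $A^T$ commute, and

$$
\ell^TA=\alpha\,\ell^T,\qquad\ell^TA^T=\bar\alpha\,\ell^T,\qquad\bar\alpha=2\omega\sinh(h-s)-\gamma\in(-3,1).
$$

At $w=0$, a time-dependent rotation removes the antisymmetric part of $A$. Each eigenvalue $\kappa$ of the symmetric part then describes a free scalar with $\nu=3/2+\kappa$. Its field and momentum mode functions are

$$
\Phi=i\sqrt{\frac\pi2}\,z^{3/2}H^{(1)}_\nu(z),\qquad\Phi_p=(\partial_N-\kappa)\Phi=-i\sqrt{\frac\pi2}\,z^{5/2}H^{(1)}_{\nu-1}(z).
$$

The two-point functions are entire in $A$ and $A^T$, so contracting with $\ell$ replaces these matrices by $\alpha$ and $\bar\alpha$. With $\kappa=(\alpha+\bar\alpha)/2>0$,

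$$
\big\langle\,p_\sigma(z')\cdot Ae_0\ \chi(z)\big\rangle'=\alpha P\,\Phi_p(z')\,\Phi^*(z)\left(\frac{z'}{z}\right)^{\alpha-\kappa}.
$$

The mixing Hamiltonian density is $a^3H^2w\,\theta\;p_\sigma\cdot Ae_0$. We insert it once and extract the coefficient of $z^{-\alpha}$ as $z\to0$, using

$$
\Phi\to c_\kappa z^{-\kappa},\qquad c_\kappa=\frac{2^\kappa\Gamma(\nu)}{\Gamma(3/2)}.
$$

Insertions later than $z$ are of relative order $z^{2-\bar\alpha}$. The explicit term $w\theta$ in $\chi$ is of relative order $z^\alpha$. Both drop out, leaving

$$
\mathcal M=-\alpha c_\kappa\,\mathrm{Im}\int_0^\infty dz\,z^{\alpha-\kappa-4}\,G_0(z)\,\Phi_p(z).
$$

Near the origin, the imaginary part of the integrand is $\mathcal O(z^{1-\bar\alpha}+z^{\alpha-1})$, which is integrable. We may therefore evaluate it by analytic continuation in the power of $z$. Rotating to $z=iy$ gives

$$
\mathcal M=-\alpha c_\kappa\sqrt{\frac2\pi}\,\cos\frac{\pi\bar\alpha}{2}\int_0^\infty dy\,y^{\alpha-\kappa-3/2}(1+y)\,e^{-y}K_{\kappa+1/2}(y).
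$$

This is the type of integral that appears in ordinary single-field exchange. We use formula 6.621.3 of [15],

$$
\int_0^\infty dy\,y^{u-1}e^{-y}K_v(y)=\frac{\sqrt\pi\,\Gamma(u+v)\Gamma(u-v)}{2^u\,\Gamma(u+\frac12)}.
$$

Adding the two terms, we obtain

$$
\mathcal M=\frac{2^{\bar\alpha}\,\Gamma(2+\alpha)\,\Gamma(1-\bar\alpha)\,\Gamma\!\left(\frac{3+\alpha+\bar\alpha}{2}\right)}{\Gamma\!\left(\frac32\right)\Gamma\!\left(1+\frac{\alpha-\bar\alpha}{2}\right)}\;\frac{\cos(\pi\bar\alpha/2)}{1+\bar\alpha}.
\tag{4.7}
$$

The singularity at $\bar\alpha=-1$ is removable, and $\mathcal M>0$ throughout $-3<\bar\alpha<1$.

### 4.3 Shape of the bispectrum

The signal comes from the vertex $-\frac\lambda2\chi(\partial\theta)^2$. The in-in formula gives

$$
B_\theta=2\lambda P_1P_2P_3\,\mathrm{Im}\int d\eta\,a^2\left[\partial_\eta G_1\,\partial_\eta G_2+\mathbf k_1\!\cdot\mathbf k_2\,G_1G_2\right]F_3+2\text{ perms}.
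$$

Set $k_1=k_2=k_S$, $k_3=k_L$ and $r=k_L/k_S$. Then

$$
\begin{aligned}
\frac{B_\theta}{\lambda P_SP_L}={}&\mathrm{Im}\int_0^\infty\frac{dz}{z^2}\left[G'(z)^2-\left(1-\frac{r^2}{2}\right)G(z)^2\right]F(rz)\\
&+\mathrm{Im}\int_0^\infty\frac{dz}{z^2}\Big[2rG'(z)G'(rz)-r^2G(z)G(rz)\Big]F(z).
\end{aligned}
\tag{4.8}
$$

We implement the vacuum prescription by integrating from $0$ to $1$ and then along $z=1+iy$. On the vertical segment, (V3) gives exponential convergence.

On the real segment, (4.5) shows that the kernel multiplying $F$ in the first line has real part $\mathcal O(z^{-2})$ and imaginary part $\mathcal O(z^{1-\beta})$. The real part multiplies $\mathrm{Im}\,F=\mathcal O(z^3)$. The imaginary part multiplies $\mathrm{Re}\,F=\mathcal O(z^{-\alpha'})$. Both products are integrable uniformly in $m$ and $n$, because $\alpha'+\beta<2$. This is the reason for the upper limit in (2.4).

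The kernel in the second line obeys the same bounds with an extra factor $r^{2-\beta}$. That line is therefore $\mathcal O(wr^{2-\beta})$.

We now insert (4.3) and (4.6) in the first line. The corrections to the leading term are as follows.

- The two remainders in (4.3) contribute $\mathcal O(w)$ and $\mathcal O(wR^{\alpha-\alpha'}r^{-\alpha'})$.
- The part of the contour with $|rz|>1$ contributes $\mathcal O(w)$, by (V3).
- Replacing $G$ by $G_0$ and dropping $r^2/2$ produces an error $wr^{-\alpha}\,\mathcal O(w^2+r^2)$.

The leading term is $-w\mathcal M\mathcal I\,r^{-\alpha}$, with

$$
\begin{aligned}
\mathcal I&=-\mathrm{Im}\int_0^\infty dz\,z^{-\alpha}\left(2+\frac{2i}{z}-\frac1{z^2}\right)e^{2iz}\\
&=\mathrm{Im}\,(-2i)^{1+\alpha}\left[\tfrac12\Gamma(1-\alpha)+\Gamma(-\alpha)+\Gamma(-1-\alpha)\right]
=\frac{2^\alpha\,\Gamma(2-\alpha)}{1+\alpha}\cos\frac{\pi\alpha}{2}.
\end{aligned}
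\tag{4.9}
$$

Collecting the terms,

$$
B_\theta=-\lambda w\,P_SP_L\,r^{-\alpha}\left[\mathcal I\mathcal M+o(1)+\mathcal O\!\left(w^2+r^\alpha+(Rr)^{-(\alpha'-\alpha)}\right)\right],
\tag{4.10}
$$

where the $o(1)$ term is uniform in $r$.

The product $\mathcal I\mathcal M$ is non-zero for all $0<\alpha<2$ except $\alpha=1$, where the cosine in (4.9) vanishes. Given $\varepsilon$, we fix $w$ small and $m$ large, independently of $R$. For all sufficiently large $n$, the relative error is then below $\varepsilon$ whenever $C\le1/r\le R/C$, for a suitable $C$. By (2.7), the number of fields is $\mathcal O(\ln R)$.

To convert to curvature we use (3.2). At leading order in $w$,

$$
\Delta_\zeta=\frac{H}{2\pi f\cos\vartheta},\qquad B_\zeta=-\left(\frac{\tan\vartheta}{f}\right)^3B_\theta.
\tag{4.11}
$$

This establishes (1.1), with

$$
\boxed{\;f_{\rm NL}^{(\alpha)}=\frac{\lambda H\,w\sin^3\vartheta}{2\pi\Delta_\zeta}\;\mathcal I\,\mathcal M\;}
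\tag{4.12}
$$

For $\alpha<1$ we may take $s=0$, so that $\bar\alpha=\beta=\alpha$. The coefficient then reduces to that of a single tachyon with the same couplings,

$$
\mathcal I\mathcal M=\frac{4^\alpha\,\Gamma(2-\alpha)\,\Gamma(\frac32+\alpha)}{(1+\alpha)\,\Gamma(\frac32)}\;\frac{\pi\alpha}{2}\cot\frac{\pi\alpha}{2}.
$$

As a check, this tends to one as $\alpha\to0$. In that limit a frozen $\chi$ rescales the power of $\theta$ by $e^{-\lambda\chi}$ and has $\langle\chi\theta\rangle'=wP$, which gives $B_\theta=-\lambda wP_SP_L$ directly.

### 4.4 Constraints and parameter space

We now examine the consistency of the model. The inequalities in the first three items follow from the estimates above. The last two items rest on power counting only.

- *Weak coupling and the end of the growth.* By (2.3), $|\ell^Te^{AN}|\le Ce^{hm}e^{(h+s)n-\gamma N}$. Since $h+s\le(\alpha+\gamma)/2\omega$, we have $e^{(h+s)n}\le R^{\alpha+\delta}$, where

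  $$
  \delta=(\alpha+\gamma)\sqrt{1+\frac{(\alpha'+\gamma)^2}{4\omega^2}}-\alpha.
  $$

  This is as small as we wish for small $\gamma$ and large $\omega$. We integrate $\partial_N\sigma=A\sigma+p_\sigma+we_0p_\theta$, using $p=\mathcal O(z^{2-\beta})$ and (V1). At fixed $m$ the result is

  $$
  \langle\chi\chi\rangle'\le CP\,R^{2(\alpha+\delta)}z^{2\gamma},\qquad\langle\chi^2\rangle_{k<aH}\le CH^2R^{2(\alpha+\delta)}.
  $$

  The variance stays finite however long inflation lasts. Likewise $|F|\le CR^{\alpha+\delta}z^\gamma$, so (4.8) vanishes at least as fast as $r^\gamma$ when $r\to0$.

  Now take $\lambda H=\lambda_0R^{-\alpha-\delta}$ with $\lambda_0$ a small constant. The rms value of $\lambda\chi$ is then small for all $R$, while

  $$
  |f_{\rm NL}^{(\alpha)}|\,\Delta_\zeta R^\alpha=\text{const}\times R^{-\delta}.
  \tag{4.13}
  $$

- *Energy density.* The energy density of the spectators at quadratic order is $\frac12H^2(|p|^2+z^2|\Psi|^2)$. By (3.6), each efold of super-horizon modes carries at most $C(n+m)H^4z^{2-2\beta}$. Since $\beta<1$, the total is $\mathcal O(H^4\ln R)$. The corresponding quantity in [3] scales as $H^4R^{2\alpha}$.

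- *The collapsed trispectrum.* This is governed by the power of $\lambda\chi$ at $z=k_L/k_S$. We have $|\ell|^2\le4(n+m+1)e^{2sn}$ and $hn\geq\beta\ln R$. With the above choice of $\lambda$, (3.6) gives

  $$
  \lambda^2k^3\langle\chi\chi\rangle'\le C\lambda_0^2\,(n+m)\,(Rz)^{-2\beta}.
  $$

  Amplification along the chain thus keeps the modulation of short-scale power small at moderate ratios, even when it is sizeable near $R$.

- *Other vertices and loops.* The remaining cubic vertices involve $\varphi$ or the metric, and they respect both shift symmetries. A long spectator mode enters them only through $p$ or $z\Psi$, which decay. We therefore expect a non-growing background with $f_{\rm NL}\lesssim1$. Non-normal matrices are sensitive to small perturbations, but here $A$ is fixed by the shift symmetry of $\sigma$. Only $\lambda$ breaks this symmetry, and the loop-counting parameter is $\lambda^2\langle\chi^2\rangle\ll1$.

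- *After inflation.* If the $\sigma_j$ remain massless, their gradient energy at horizon re-entry is small provided $|\sigma|\ll M_p$. Up to constants and logarithms, this holds when $HR^{\beta+\delta}\ll M_p$.

As an illustration, take $\alpha=\beta=0.7$, $\alpha'=1.2$, $\gamma=0.05$ and $\omega=1.5$. Then $\delta\simeq0.11$ and $n=3.25\ln R$. A chain with $n=68$ has $R>10^9$.

## 5 General bounds on the long-short coupling

We now ask whether another model could use far fewer fields or give a far larger signal. Let

$$
\mathcal F(x)=\frac{B_\zeta(k_S,k_S,k_L)}{P_\zeta(k_S)P_\zeta(k_L)},\qquad x=\ln\frac{k_S}{k_L}.
$$

### 5.1 The number of fields

A local, scale-invariant, two-derivative theory of $n_f$ fields has linear equations with constant coefficients at $k=0$. To leading order in gradients of the long mode, its tree-level squeezed limit is therefore a sum of $d\le2n_f$ scaling terms,

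$$
\mathcal F(x)=\sum_{j=1}^dc_je^{-\Delta_jx}.
\tag{5.1}
$$

Stability means $\mathrm{Re}\,\Delta_j\geq0$. The argument below also covers coincident dimensions, which produce powers of $x$.

Take an interval $[x_0,x_0+L]$, and let $E$ translate $x$ by $L/2d$. Then $\prod_j(E-\xi_j)\mathcal F=0$, where $\xi_j=e^{-\Delta_jL/2d}$ lies in the closed unit disc. Newton interpolation of $\xi^{2d}$ at these points gives

$$
E^{2d}\mathcal F=\sum_{i=0}^{d-1}q_i\prod_{j=1}^{i}(E-\xi_j)\,\mathcal F.
$$

Here $q_i$ is the sum of all monomials of degree $2d-i$ in $\xi_1,\dots,\xi_{i+1}$, so $|q_i|\le\binom{2d}{i}$. The coefficients of the $i$-th product have absolute values summing to at most $2^i$. Since $\sum_i\binom{2d}{i}2^i\le9^d$,

$$
|\mathcal F(x_0+L)|\le9^d\max_{0\le y\le L/2}|\mathcal F(x_0+y)|.
$$

This is an inequality of Turán type [16]. If $\mathcal F$ follows a multiple of $e^{\alpha x}$ to within $50\%$ on the interval, it implies $e^{\alpha L/2}\le3^{2d+1}$, or

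$$
2d+1\geq\frac{\alpha L}{2\ln3}.
\tag{5.2}
$$

No tuning of masses or couplings evades this bound within the class (5.1). The scaling $n\propto\ln R$ of our chain is therefore optimal in that class.

### 5.2 The amplitude

The second bound makes no assumption about the dynamics. Let $\zeta_S$ be $\zeta$ filtered on a band around $k_S$, and define the local power

$$
\mathcal P=\frac{\zeta_S(\mathbf 0)^2}{\langle\zeta_S^2\rangle}\geq0,\qquad\langle\mathcal P\rangle=1.
$$

Then $\langle\mathcal P\,\zeta_{\mathbf k}\rangle=\mathcal F\,P_\zeta(k)$, with $\mathcal F$ averaged over the band. For any shell $\mathcal S$ of long modes, set

$$
Z=\int_{\mathcal S}\frac{d^3k}{(2\pi)^3}\,\mathcal F\,\zeta_{\mathbf k},\qquad\mathcal V=\int_{\mathcal S}d\ln k\;\Delta_\zeta^2\,\mathcal F^2.
$$

By construction, $\langle Z^2\rangle=\langle\mathcal PZ\rangle=\mathcal V$. The Cauchy–Schwarz inequality gives $\mathcal V\le\langle\mathcal P^2\rangle-1$. This is an integrated form of the Suyama–Yamaguchi inequality [17].

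That argument does not use the positivity of $\mathcal P$. Positivity lets us treat $\mathcal P$ as a probability weight, and Jensen's inequality for this weight reads

$$
\big\langle\mathcal P\ln(e^Z/\mathcal P)\big\rangle\le\ln\langle e^Z\rangle.
$$

This is the standard variational inequality for relative entropy [18]. It gives $\mathcal V\le\langle\mathcal P\ln\mathcal P\rangle+\ln\langle e^Z\rangle$.

Suppose now that the long modes are Gaussian among themselves, while the short modes are arbitrary. Then $\ln\langle e^Z\rangle=\mathcal V/2$, and

$$
\boxed{\;\int_{\mathcal S}d\ln k_L\;\Delta_\zeta^2\,\mathcal F^2\;\le\;2\langle\mathcal P\ln\mathcal P\rangle\;\le\;2\ln\langle\mathcal P^2\rangle\;}
\tag{5.3}
$$

The last step is Jensen's inequality again. The first inequality is saturated by the lognormal modulation $\mathcal P=e^{Z-\mathcal V/2}$.

For a power law extending to a large ratio $R$, we have $\mathcal V\simeq(f_{\rm NL}^{(\alpha)}\Delta_\zeta R^\alpha)^2/2\alpha$. To this accuracy,

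$$
|f_{\rm NL}^{(\alpha)}|\,\Delta_\zeta R^\alpha\le2\sqrt{\alpha\ln\langle\mathcal P^2\rangle}.
\tag{5.4}
$$

At bounded kurtosis $\langle\mathcal P^2\rangle$, no model can improve on the scaling (4.13) by more than the factor $R^\delta$.

The bound also limits what can be gained beyond perturbation theory. Suppose only that $|\zeta_S|\le1$ and $\langle\zeta_S^2\rangle=2\times10^{-9}$. Then $\langle\mathcal P^2\rangle\le5\times10^8$, and the right-hand side of (5.4) is below $9\sqrt\alpha$. Cauchy–Schwarz alone would allow $3\times10^4\sqrt\alpha$. Under these assumptions, the perturbativity condition $|f_{\rm NL}^{(\alpha)}|\Delta_\zeta R^\alpha<1$ of [3] lies within about an order of magnitude of a non-perturbative limit.

## 6 Conclusions and outlook

We have shown that the tachyon collider signal arises in a local, covariant and scale-invariant theory with no growing eigenmode. The far end of the chain plays the role of the non-local mass filter of [3]. The construction extends the range of exponents from $\alpha<1$ to $\alpha<2$, apart from the isolated zero at $\alpha=1$, and gives the coefficient with controlled errors. It also reduces the stored energy from a power of the hierarchy to a logarithm.

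A detection of faster-than-local growth over a finite range of scales would therefore not by itself establish an unstable mode. Within the class (5.1), it would imply a lower bound on the number of light fields.

Several questions remain open.

- Our error bounds are uniform in $R$, but we have not evaluated their constants. Finding the shortest useful chain and its largest $\mu T$ signal requires solving (3.4) numerically.
- The bispectrum is computed at tree level and in the squeezed limit. Loops have only been estimated, and the full shape is needed for a CMB bispectrum analysis.
- The matrix $A$ and the profile $\ell$ are inputs. The action (3.1) is an effective theory, and we have not derived it from a microscopic one.
- The coefficient $\mathcal I$ has a pole at $\alpha=2$, where the short modes stop responding mainly at horizon exit. We do not know whether higher-derivative couplings can pass this value with the same uniform control.

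## References

[1] X. Chen and Y. Wang, *Quasi-Single Field Inflation and Non-Gaussianities*, JCAP 04 (2010) 027, arXiv:0911.3380.

[2] N. Arkani-Hamed and J. Maldacena, *Cosmological Collider Physics*, arXiv:1503.08043.

[3] C. McCulloch, E. Pajer and X. Tong, *A Cosmological Tachyon Collider: Enhancing the Long-Short Scale Coupling*, JHEP 05 (2024) 262, arXiv:2401.11009.

[4] E. Pajer and M. Zaldarriaga, *A New Window on Primordial non-Gaussianity*, arXiv:1201.5375.

[5] M. McAneny and A. K. Ridgway, *New Shapes of Primordial Non-Gaussianity from Quasi-Single Field Inflation with Multiple Isocurvatons*, arXiv:1903.11607.

[6] D. Green, J. Han and B. Wallisch, *Extending the Cosmological Collider: New Scaling Regimes and Constraints from BOSS*, arXiv:2602.12232.

[7] D. Werth, *Carving out the Multifield Cosmological Collider Landscape*, arXiv:2609.37570.

[8] S. Aoki, D. Roest and D. Werth, *Universal Non-Gaussian Signatures from Transient Instabilities*, arXiv:2604.01035.

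[9] J. Huenupi, C. Muñoz, G. A. Palma and S. Sypsas, *Pushing the Primordial Frontier: Cosmological Collider Signatures at Strong Mixing*, arXiv:2607.14529; L. Pinol, *Exact bispectra in strongly mixed multifield inflation*, arXiv:2609.38167.

[10] R. Flauger, D. Green and R. A. Porto, *On Squeezed Limits in Single-Field Inflation, Part I*, arXiv:1303.1430.

[11] L. N. Trefethen and M. Embree, *Spectra and Pseudospectra*, Princeton University Press (2005).

[12] N. Hatano and D. R. Nelson, *Localization Transitions in Non-Hermitian Quantum Mechanics*, Phys. Rev. Lett. 77 (1996) 570.

[13] A. McDonald, T. Pereg-Barnea and A. A. Clerk, *Phase-Dependent Chiral Transport and Effective Non-Hermitian Dynamics in a Bosonic Kitaev-Majorana Chain*, Phys. Rev. X 8 (2018) 041031.

[14] D. H. Lyth, *Generating the curvature perturbation at the end of inflation*, JCAP 11 (2005) 006, astro-ph/0510443.

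[15] I. S. Gradshteyn and I. M. Ryzhik, *Table of Integrals, Series, and Products*, Academic Press.

[16] P. Turán, *On a New Method of Analysis and its Applications*, Wiley (1984).

[17] T. Suyama and M. Yamaguchi, *Non-Gaussianity in the modulated reheating scenario*, arXiv:0709.2545; K. M. Smith, M. LoVerde and M. Zaldarriaga, *A universal bound on N-point correlations from inflation*, arXiv:1108.1805; D. Green, Y. Huang, C.-H. Shen and D. Baumann, *Positivity from Cosmological Correlators*, arXiv:2310.02490.

[18] S. Boucheron, G. Lugosi and P. Massart, *Concentration Inequalities*, Oxford University Press (2013), Chapter 4.
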